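# Finding a square-free word in a regular language

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether a finite automaton accepts a square-free word. The same holds for overlap-free words, cube-free words and α-power-free words for every rational α ≥ 2, over any finite alphabet. The reason is a local-to-global principle: if a regular language contains, for every N, a word with no α-power of period at most N, then it contains a word with no α-power at all. The same tools prove Shur's 2009 transition conjecture for all exponents α ≥ 2. They also settle the remaining Restivo–Salemi problems of 1985 for ternary square-free words.

## 1. Introduction

Fix a finite alphabet $A$ and a real number $\alpha\ge2$. Write $\operatorname{per}(r)$ for the least period of a nonempty word $r$. Call $r$ a *repetition* if $|r|\ge\alpha\operatorname{per}(r)$. Everything below also holds if this inequality is made strict, which is the exponent usually written $\alpha^+$.

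A finite or infinite word is *free* if no factor is a repetition. It is *$N$-free* if no factor is a repetition of least period at most $N$. The exponents $2$, $2^+$ and $3$ give the square-free, overlap-free and cube-free words.

### Previous results

**Automata.** Anderson, Loftus, Rampersad, Santean and Shallit [1] left open how long the shortest $k$-power-free word accepted by an $n$-state automaton can be. A computable bound exists exactly when one can decide whether such a word is accepted. Mousavi and Shallit [6] proved the lower bound $n^{\frac14\log n+O(1)}$. Their only upper bound, $2^{O(n^{4n})}$, is for binary overlap-free words and uses the special structure of those words [3]. To my knowledge, no computable bound was known for ternary square-free words or binary cube-free words.

**Transitions.** A word is *right-extendable*, *left-extendable* or *two-sided extendable* if it is, respectively, a prefix of a right-infinite free word, a suffix of a left-infinite one, or a factor of a bi-infinite one. Restivo and Salemi [9] posed five problems for ternary square-free and binary overlap-free words; see [8] for a survey.

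- Problem 1 is to decide the three kinds of extendability.
- Problem 2 is to construct an infinite extension.
- Problem 3 concerns finite maximal extensions. It was solved for ternary square-free words in [7].
- Problems 4 and 5 are to decide whether $uwv$ is free for some $w$, and to find $w$.

One-sided extendability is decidable for integer exponents [4]. Transitions from right-extendable to left-extendable words were constructed for cube-free words by Petrova and Shur [8]. Rukavicka [10] constructed them for all rational $\alpha\ge2$ and $|A|\ge3$, except in the original ternary square-free case.

Shur [14] conjectured that in every power-free language any two two-sided extendable words can be joined into a two-sided extendable word. This was known for binary words with exponent at most $7/3$ [13, Remark 41], and for $\alpha\ge5$ with $|A|\ge3$ [11].

### New results

**Theorem 1.** Let $L\subseteq A^*$ be regular. There is an $N$ such that, if $L$ contains an $N$-free word, then $L$ contains a free word.

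**Corollary 2.** For rational $\alpha\ge2$, it is decidable whether a finite automaton accepts a free word. The length of the shortest such word is bounded by a computable function of the number of states.

*Proof.* The $N$-free words form an effectively regular language, defined by forbidden factors of length at most $\alpha N+1$. For $N=1,2,\dots$, answer yes if the automaton accepts a free word of length at most $N$, and no if it accepts no $N$-free word. By Theorem 1 this terminates. For the bound, run the algorithm on all automata of a given size. ∎

**Theorem 3.** For every alphabet and every $\alpha\ge2$:

1. If $u$ is right-extendable and $v$ is left-extendable, then $uwv$ is free for some $w$.
2. If $u$ and $v$ are two-sided extendable, then so is $uwv$ for some $w$.

Part 2 is Shur's conjecture for all exponents at least 2. Section 7 solves Problems 1, 2, 4 and 5 for all rational $\alpha\ge2$ and $|A|\ge3$, including ternary square-free words.

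### Method

We adapt the method of Wolf and Fernau [16], who decide whether a regular language of graph encodings contains a graph with a given property. They cut an accepted word into *tokens*, classify the tokens by the behaviour of the automaton, and replace each token by a representative of its class. From an infinite class they choose a fresh representative. This "separate" operation destroys unwanted equalities between distant tokens.

For us the unwanted equality is between the two halves of a square. Our words have no delimiters, so the main task is to define tokens (Section 3). Section 4 finds fresh representatives, and Section 5 makes them respect the automaton. Attaching uniformly recurrent tails and joining along them is an idea from [8, 10], where the tails are specially chosen words. Here they come from arbitrary minimal subshifts.

## 2. Preliminaries

We write $w[i,j)$ for the factor at positions $i,\dots,j-1$. We use three elementary facts without comment:

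- If $u$ is a factor of $v$, then $\operatorname{per}(u)\le\operatorname{per}(v)\le|v|$.
- A free word longer than $\alpha\lambda$ has least period greater than $\lambda$.
- Factors of length at most $N$ of an $N$-free word are free.

A repetition is *minimal* if no proper factor is a repetition. For a repetition $r$ with $\operatorname{per}(r)=p$, let $r^\circ$ be its prefix of length $|r|-p$. This word is also a suffix of $r$, and $|r^\circ|\ge p$.

**Lemma 4.** If $r$ is a minimal repetition, then $\operatorname{per}(r^\circ)=\operatorname{per}(r)$.

*Proof.* Let $p=\operatorname{per}(r)$ and $|r|=2p+k$, with $k\ge0$. Suppose $r^\circ$ has a period $p'<p$, and put $d=p-p'$. For $p'\le i<p+k$,
$$r[i]=r[i-p']=r[i+d].$$
So the proper factor $r[p',p+k+d)$ has period $d$ and length $2d+k$. Since $2+k/d\ge2+k/p$, it is a repetition, a contradiction. ∎

For squares this is the familiar fact that the root of a minimal square is unbordered.

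**Lemma 5.** Let $xrz$ be $(p-1)$-free, where $r$ is a minimal repetition of least period $p$. Then $xr^\circ z$ is $(p-1)$-free.

*Proof.* Both $xr^\circ$ and $r^\circ z$ occur in $xrz$. A factor of $xr^\circ z$ lying in neither of them contains $r^\circ$, so its least period is at least $p$ by Lemma 4. ∎

Let $\Omega\subseteq A^{\mathbb Z}$ be the compact set of free bi-infinite words. A *minimal subshift* always means a minimal nonempty closed shift-invariant subset $X$ of $\Omega$. An *$X$-word* is a finite or infinite word all of whose finite factors occur in points of $X$. Every $X$-word is free. The following facts are standard.

- **(F1)** Every nonempty closed shift-invariant subset of $\Omega$ contains a minimal subshift.
- **(F2)** Every $X$-word extends to a point of $X$. Every finite $X$-word occurs in all sufficiently long $X$-words.
- **(F3)** Distinct minimal subshifts share only finitely many finite words.
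- **(F4)** Every finite $X$-word is a prefix of infinitely many right-infinite $X$-words.

For (F4), take the suffixes of a point of $X$ that start at occurrences of the given word. They are distinct because a free word is not eventually periodic.

A word has *tail $X$* if some right-infinite suffix is an $X$-word. It has *head $X$* if some left-infinite prefix is an $X$-word. Throughout, $\sigma$ denotes a left-infinite word and $\tau$ a right-infinite word. Reversal preserves freeness, so every statement about free words has a mirror image.

## 3. Tokens

Consider a family of minimal subshifts $X$, each with an integer *threshold* $\lambda_X\ge1$. An *$X$-marker* is a finite $X$-word of least period greater than $\lambda_X$. A *marker* is an $X$-marker for some $X$ in the family.

The family is *separated* if, for distinct members $X$ and $X'$, no $X$-marker is an $X'$-word. In that case a finite $X'$-word containing an $X$-marker has $X'=X$ and is itself an $X$-marker.

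**Lemma 6 (attaching tails).** Fix a separated family. Let $y=y[0,j)$ be free, and suppose its suffix $W=y[s,j)$ is an $X'$-marker. Let $W\tau$ be an $X'$-word.

(a) If every marker occurrence in $y$ lies within $[s,j)$, then $y\tau$ is free.

(b) Suppose that $s>0$, that $U=y[0,e)$ is an $X$-marker with $e<j$, and that $\sigma U$ is an $X$-word. Suppose every marker occurrence in $y$ lies within $[0,e)$ or within $[s,j)$. If $X\ne X'$ or $e<s$, then $\sigma y\tau$ is free.

*Proof.* (b) We first show:

> (∗) Every marker occurrence in $\sigma y\tau$ lies within $(-\infty,e)$ or within $[s,\infty)$.

A counterexample starts before $s$ and ends after $e$. By hypothesis it is not inside $y$, so it contains $U$ or $W$. Its intersection with $[0,j)$ is then a marker occurrence in $y$ that starts before $s$ and ends after $e$. This contradiction proves (∗).

Suppose a minimal repetition $r$ of least period $p$ occupies $[a,c)$. It is not inside $y$, so by symmetry assume $c>j$. Since $W\tau$ is free, $a<s$. Thus $r$ contains $W$, and $p>\lambda_{X'}$.

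The interval $I=[\max(a+p,s),c)$ carries an $X'$-word which either contains $W$ or equals $r^\circ$. By Lemma 4, this word is an $X'$-marker in both cases. It also occurs on $I-p$, which starts before $s$. By (∗), $c-p\le e$, and separation gives $X=X'$.

Now $r^\circ$, which occurs on $[a,c-p)$, is an $X$-word and hence a marker. Its other occurrence $[a+p,c)$ ends after $e$. By (∗),
$$s\le a+p\le c-p\le e.$$
So $X=X'$ and $s\le e$, contrary to the hypothesis.

(a) As in (∗), every marker occurrence in $y\tau$ lies within $[s,\infty)$. A minimal repetition would have $a<s$ and $c>j$. Then $I-p$ would be a marker occurrence starting before $s$, which is impossible. ∎

The next lemma uses a greedy selection in the style of Vitali's covering lemma.

**Lemma 7 (covering).** Assign a threshold $\lambda_X$ to every minimal subshift. There are a finite separated family and an integer $B$ such that every free word of length $B$ contains a marker of that family.

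*Proof.* Proceed in stages $\lambda=1,2,\dots$. At stage $\lambda$, as long as possible, choose an $X$ with $\lambda_X=\lambda$ such that no marker of a previously chosen subshift is an $X$-word. Subshifts chosen at stage $\lambda$ have pairwise disjoint nonempty sets of words of length $\lfloor\alpha\lambda\rfloor+1$. Hence each stage is finite.

Suppose $X$ is chosen before $X'$. By construction no $X$-marker is an $X'$-word. An $X'$-marker that is an $X$-word would be such an $X$-marker, because $\lambda_X\le\lambda_{X'}$. So the chosen family is separated.

Every minimal subshift contains a marker of a chosen subshift. By (F1), no point of $\Omega$ avoids all these markers. By compactness, some finite set of markers is avoided by no point of $\Omega$. Keep only the subshifts to which these markers belong. If arbitrarily long free words avoided these markers, a limit of them would be a point of $\Omega$ avoiding them. So $B$ exists. ∎

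Given a separated family, a *token* of a finite word is an inclusion-maximal interval carrying a marker. It has a unique *type* $X$. Every marker occurrence lies in a token. Tokens may overlap but are not nested, so their left and right endpoints appear in the same order.

**Proposition 8.** Assign an integer $n_X\ge1$ to every minimal subshift. There are a finite separated family with $\lambda_X\ge n_X$, and integers $N\ge B$, such that every finite $N$-free word $w$ has the following properties.

(a) Every factor of length $B$ contains a marker.

(b) If the first token is $[s,j)$, of type $X'$, then there is a free word $w[0,h)\tau$ with $s+n_{X'}\le h\le j$ such that $w[s,h)\tau$ is an $X'$-word.

(c) If the last token is $[i,e)$, of type $X$, then there is a free word $\sigma w[g,|w|)$ with $i\le g\le e-n_X$ such that $\sigma w[g,e)$ is an $X$-word.

(d) Let $[i,e)$ and $[s,j)$ be consecutive tokens, of types $X$ and $X'$. Either $X=X'$ and $e-s\ge n_X$, or there is a free word $\sigma w[g,h)\tau$ with
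$$i\le g\le\min(s,\,e-n_X),\qquad \max(e,\,s+n_{X'})\le h\le j,$$
such that $\sigma w[g,g+n_X)$ is an $X$-word and $w[h-n_{X'},h)\tau$ is an $X'$-word.

*Proof.* For each $X$ there is an $\ell_X\ge n_X$ with the following property:

> (†) If $y_1,y_2$ are $X$-words of length $\ell_X$ and $y_1y_2$ is free, then there are $X$-words $\sigma,\tau$ such that $\sigma\tau$ is free, $\sigma$ ends with the last $n_X$ letters of $y_1$, and $\tau$ begins with the first $n_X$ letters of $y_2$.

Indeed, there are finitely many central factors of length $2n_X$. If one occurs in such words $y_1y_2$ for all lengths, compactness gives $\sigma\tau$. Otherwise it stops occurring beyond some length, and we take $\ell_X$ beyond all these lengths.

Put $\lambda_X=\ell_X+n_X$ and apply Lemma 7. Choose a positive integer $K$ exceeding $\alpha\lambda_X$ for every $X$ in the resulting family. Then every $X$-word of length $K$ is a marker. Set $N=2K+B$. Part (a) follows at once.

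For (b), note that $s<B$ by (a), and put $h=\min(j,s+K)$. The word $w[0,h)$ has length at most $N$, so it is free. Lemma 6(a) applies to it. Part (c) is the mirror image.

For (d), assume the first alternative fails. There are two cases.

*Case 1: $X=X'$ and $0\le e-s<n_X$.* Both tokens are longer than $\ell_X+n_X$. So $[s-\ell_X,s)$ lies in the first and $[s,s+\ell_X)$ lies in the second. The factor $w[s-\ell_X,s+\ell_X)$ is free, since $2\ell_X\le N$. Apply (†), and take $g=s-n_X$ and $h=s+n_X$.

*Case 2: $X\ne X'$ or $e<s$.* Separation gives $e-s<K$. No marker lies within $[e,s)$, so $s-e<B$. Put $g=\max(i,e-K)$ and $h=\min(j,s+K)$. Then $g<s$, $e<h$ and $h-g\le N$. Thus $w[g,h)$ is free, and the markers $w[g,e)$ and $w[s,h)$ are a proper prefix and a proper suffix of it. Every token ends at or before $e$, or starts at or after $s$. So every marker occurrence in $[g,h)$ lies in $[g,e)$ or in $[s,h)$. Apply Lemma 6(b). ∎

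## 4. Fresh representatives

**Lemma 9.** Let $x\tau$ be free, where $\tau$ is its longest suffix that is an $X$-word. Assume $x$ is finite or has a head different from $X$. Let $\sigma z$ be free, where $\sigma$ is an $X$-word, and $z$ is finite or has a tail.

(a) The finite $X$-words that occur in $x\tau$ and start in $x$ have bounded length.

(b) Every finite prefix of $\tau$ extends on the right to a finite $X$-word $u$ with the following property: $xtz$ is free for every sufficiently long finite suffix $t$ of $\sigma$ that begins with $u$.

*Proof.* Both claims are trivial if $x$ is empty. Otherwise let $b$ be the last letter of $x$, and let $\tau$ start at position $0$.

(a) Some finite prefix of $b\tau$ is not an $X$-word. This bounds the right endpoint of any $X$-word that starts in $x$. The left endpoint is bounded because $x$ is finite, or by (F3).

(b) By (a), choose $D$ so that no $X$-word of length $D$ starts in $x$. Extend the given prefix to a prefix $u_1$ of $\tau$ of length at least $2D$. If $z$ has a tail $X'\ne X$, use (F3) to make $u_1$ so long that it is not an $X'$-word.

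The word $bu_1$ is not an $X$-word. So it occurs neither inside $\sigma$ nor inside the tail of $z$, and it has only finitely many occurrences in $\sigma z$. By (F4), some right-infinite $X$-word beginning with $u_1$ differs from what follows $b$ at each of these occurrences. Let $u$ be a prefix of it, at least as long as $u_1$, such that
$$bu\text{ does not occur in }\sigma z.$$

Let $t$ be a suffix of $\sigma$ that begins with $u$ and has length at least $|u|+D$. Suppose a repetition of least period $p$ occupies $[a,c)$ in $xtz$. Since $tz$ is free, $a<0$. Since $xtz$ agrees with $x\tau$ before position $2D$, we have $c>2D$.

Suppose $a+p\ge|u|$. The occurrence $[-1,|u|)$ of $bu$ then lies in $[a,a+p)\subseteq[a,c-p)$. Shifting it by $p$ gives an occurrence of $bu$ in $tz$, which is impossible.

So $a+p<|u|$. Put $j=\max(a+p,0)$. The interval $[j,j+D)$ lies in $t$, so it carries an $X$-word. It also lies in $[a+p,c)$, because $c>2D$ and $c-a-p\ge(c-a)/2>D$. Shifting it by $-p$ gives an $X$-word of length $D$ that starts in $x$ and ends before position $D$. This contradicts the choice of $D$. ∎

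**Corollary 10 (splicing).** Let $\rho$ be a free word with tail $X$ that is right-infinite or has a head different from $X$. Let $\omega$ be a free word with head $X$ that is left-infinite or has a tail. For every proper prefix $\rho'$ of $\rho$ and every proper suffix $\omega'$ of $\omega$, there is a finite word $w$ such that $\rho'w\omega'$ is free.

*Proof.* Write $\rho=x\tau$ and $\omega=\sigma z$ as in Lemma 9, with $\omega'$ a suffix of $z$. Choose $u$ in Lemma 9(b) so that $\rho'$ is a prefix of $xu$. ∎

## 5. Proof of Theorem 1

Fix a complete deterministic automaton for $L$, with state set $Q$ and initial state $q_0$. Write $q\cdot u$ for its transitions.

The next lemma supplies the classes of interchangeable tokens. It is a form of the classical decomposition of a finite extension of a minimal system; compare [2] for group automata.

**Lemma 11.** For each minimal subshift $X$ there are an integer $n_X\ge1$ and finitely many maps $C$, called *sheets*, with the following properties. Each sheet assigns a set $C(u)\subseteq Q$ to every finite $X$-word $u$ with $|u|\ge n_X$.

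- **(S1)** $C(u)$ depends only on the last $n_X$ letters of $u$. As $C$ varies, the sets $C(u)$ partition $Q\cdot u$.
- **(S2)** $C(u)\cdot a=C(ua)$ whenever $a\in A$ and $ua$ is an $X$-word.
- **(S3)** Let $q\in C(u)$. Let $\sigma$ be an $X$-word and $q'\in C(\sigma)$, where $C(\sigma)$ is defined through (S1). Then $\sigma$ has arbitrarily long suffixes $uv$ with $q\cdot v=q'$.

*Proof.* Choose a finite $X$-word $u_0$ minimizing $\kappa=|Q\cdot u_0|$. Choose $m\ge1$ such that every $X$-word of length $m$ contains $u_0$. Then $|Q\cdot u|=\kappa$ for every $X$-word $u$ with $|u|\ge m$. It follows that $Q\cdot u$ depends only on the last $m$ letters of $u$. It also follows that a letter $a$ maps $Q\cdot u$ bijectively onto $Q\cdot ua$ when $ua$ is an $X$-word.

Let $S$ be the shift. Then $T(\xi,q)=(S\xi,\,q\cdot\xi[0])$ is a homeomorphism of the compact space
$$E=\{(\xi,q):\ \xi\in X,\ q\in Q\cdot\xi[-m,0)\}.$$

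Let $M$ be a minimal nonempty closed subset of $E$ with $T(M)=M$, and put $M_\xi=\{q:(\xi,q)\in M\}$. For each $c$, the set $\{\xi:|M_\xi|\ge c\}$ is closed and shift-invariant. Since $X$ is minimal, $|M_\xi|$ is constant. For the subsets $P\subseteq Q$ of this size, the sets $\{\xi:P\subseteq M_\xi\}$ form a finite closed partition of $X$. So $M_\xi$ is locally constant, and $M$ is open in $E$.

Repeating the argument in $E\setminus M$ partitions $E$ into at most $\kappa$ such minimal sets. For some $d$, every $M_\xi$ depends only on $\xi[-d,d)$. Since
$$M_\xi=M_{S^{-d}\xi}\cdot\xi[-d,0),$$
it is also determined by $\xi[-2d,0)$.

Put $n_X=\max(m,2d)$. For each $M$, define $C(u)=M_\xi$, where $\xi$ is any point with $\xi[-|u|,0)=u$. Then (S1) and (S2) hold.

For (S3), take $\xi\in X$ with $\xi(-\infty,0)=\sigma$. By minimality, the backward orbit of $(\xi,q')$ enters the nonempty open set of all $(\eta,q)\in M$ with $\eta[-|u|,0)=u$ infinitely often. A visit at time $-j$ gives $v=\xi[-j,0)$. ∎

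Call a sheet $C$ of $X$ *reachable* if some right-infinite free word $\rho$ with tail $X$ satisfies
$$q_0\cdot\rho[0,j)\in C(\rho[j-n_X,j))\quad\text{for all large }j.$$

**Lemma 12.** Let $C$ be a reachable sheet of $X$. Let $\sigma z$ be free, where $\sigma$ is an $X$-word, and $z$ is finite or has a tail. For every $q'\in C(\sigma)$ there is a finite word $f$ such that $fz$ is free and $q_0\cdot f=q'$.

*Proof.* Write a word witnessing reachability as $x\tau$, with $\tau$ its longest suffix that is an $X$-word. Choose a prefix $u_0$ of $\tau$ with $q_0\cdot xu_0\in C(u_0)$, and extend it to $u$ by Lemma 9(b). By (S2), $q_0\cdot xu\in C(u)$. By (S3), $\sigma$ has arbitrarily long suffixes $t$ that begin with $u$ and satisfy $q_0\cdot xt=q'$. Take $f=xt$ for a long enough $t$. ∎

**Proof of Theorem 1.** Apply Proposition 8 to the integers $n_X$ of Lemma 11, obtaining $N$. Let $w\in L$ be $N$-free, and write $q_k=q_0\cdot w[0,k)$. If $w$ has no token, then $|w|<B\le N$, so $w$ is already free.

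Otherwise, consider a token $[i,e)$ of type $X$. By (S1) and (S2), there is a unique sheet $C$ of $X$ with
$$q_k\in C(w[k-n_X,k))\qquad\text{for }i+n_X\le k\le e.$$
Call it the sheet of the token. We show by induction that the sheet of every token is reachable.

For the first token, the word in Proposition 8(b) is a witness, by (S2).

Let $[i,e)$ and $[s,j)$ be consecutive tokens, with types $X,X'$ and sheets $C,C'$. Suppose $C$ is reachable. If $X=X'$ and $e-s\ge n_X$, then (S1) at position $e$ gives $C=C'$.

Otherwise take the free word $\sigma w[g,h)\tau$ of Proposition 8(d). Apply Lemma 12 to the left-infinite $X$-word $\sigma w[g,g+n_X)$ and the state $q_{g+n_X}$. This gives a free word
$$f\,w[g+n_X,h)\,\tau\qquad\text{with}\qquad q_0\cdot f=q_{g+n_X}.$$
On this word the automaton enters $\tau$ in the state $q_h\in C'(w[h-n_{X'},h))$. The word $w[h-n_{X'},h)\tau$ is an $X'$-word, so (S1) and (S2) show that $C'$ is reachable. This completes the induction.

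Finally, apply Lemma 12 in the same way to the last token and the word of Proposition 8(c). We obtain a finite free word $f\,w[g+n_X,|w|)$ with $q_0\cdot f=q_{g+n_X}$. It leads to the same state as $w$, so it belongs to $L$. ∎

## 6. Proof of Theorem 3

**Lemma 13.** For any minimal subshifts $X$ and $X'$, there is a free word $\sigma\tau$ in which $\sigma$ is an $X$-word and $\tau$ is an $X'$-word.

*Proof.* Call any concatenation of a left-infinite $X$-word and a right-infinite $X'$-word a *join*. The joins with junction at $0$ form a compact set. So it suffices to find a $p$-free join for every $p$. We use induction, the case $p=0$ being trivial.

Let $m=\lceil\alpha p\rceil$, or $m=\lfloor\alpha p\rfloor+1$ for the exponent $\alpha^+$. Call a position $i$ of a word $\omega$ *bad* if $\omega[i,i+m)$ has period $p$. In a join such a factor must cross the junction, so there are finitely many bad positions. Choose a $(p-1)$-free join $\omega$, with junction at $0$, that has the fewest bad positions.

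Suppose $a$ is bad. Since $\omega$ is $(p-1)$-free, $r=\omega[a,a+m)$ is a minimal repetition of least period $p$. Replace $r$ by $r^\circ$, obtaining $\omega'$ with
$$\omega'[k]=\omega[k]\quad(k<a+m-p),\qquad \omega'[k]=\omega[k+p]\quad(k\ge a).$$
By Lemma 5, $\omega'$ is $(p-1)$-free. It is a join, because it results from deleting $[j,j+p)$ with $j=\max(a,-p)$, and $j\le0\le j+p$.

If $i\ge a$ is bad in $\omega'$, then $i+p$ is bad in $\omega$. If $i<a$ is bad in $\omega'$, then $i$ is bad in $\omega$. To see this, let $i\le k<i+m-p$.

- If $k<a$, then $k+p<a+m-p$, so $\omega[k]=\omega'[k]=\omega'[k+p]=\omega[k+p]$.
- If $k\ge a$, then $\omega[k]=\omega[k+p]$ because $a$ is bad.

So the bad positions of $\omega'$ inject into the bad positions of $\omega$ other than $a$. This contradicts the choice of $\omega$. Hence $\omega$ has no bad position and is $p$-free. ∎

**Proof of Theorem 3(1).** Let $\rho$ be a right-infinite free word with prefix $u$. The bi-infinite words all of whose factors occur in $\rho$ form a nonempty closed shift-invariant set. By (F1) it contains a minimal subshift $X$.

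Consider the family $\{X\}$ with threshold $|u|+1$. Let $y$ be the shortest prefix of $\rho$ that contains a marker. It begins with $u$, and every marker occurrence in it is a suffix. Apply Lemma 6(a) to the longest of these. This shows that $u$ is a prefix of a free word with tail $X$. Symmetrically, $v$ is a suffix of a free word with some head $X'$.

By Corollary 10, splice the first word with the word of Lemma 13. This gives a right-infinite free word with prefix $u$ and tail $X'$. Splicing it with the second word gives a free word $uwv$. ∎

**Lemma 14.** Let $u$ be two-sided extendable, and let $Y,Y'$ be minimal subshifts. Then $u$ occurs in a free word with head $Y$ and tail $Y'$.

*Proof.* We first find a free word containing $u$ that has some head and some tail. This is immediate if $u$ is an $X$-word for some minimal $X$.

Otherwise apply Proposition 8 with $n_X=|u|$ for all $X$. Take a finite free word $w$ in which $u$ occupies $[i_0,j_0)$, with $B$ letters on each side. Let $[i,e)$ be the last token with $i\le i_0$. It exists by Proposition 8(a). It does not contain $u$, so $e<j_0$. By Proposition 8(a) again there is a next token $[s,j)$, and $s>i_0$.

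Thus $e-s<|u|$, and Proposition 8(d) gives a free word $\sigma w[g,h)\tau$ with a head and a tail. It contains $u$, since $g\le e-|u|<i_0$ and $h\ge s+|u|>j_0$.

If its head $X$ differs from $Y$, Lemma 13 gives a free word with head $Y$ and tail $X$. Splice that word onto the left by Corollary 10, keeping $u$ and the tail. Change the tail to $Y'$ by the mirror argument. ∎

**Proof of Theorem 3(2).** Suppose there are two distinct minimal subshifts $Y$ and $Y'$. By Lemma 14, $u$ occurs in a free word with head $Y$ and tail $Y'$, and $v$ occurs in one with head $Y'$ and tail $Y$. Corollary 10 joins these into a bi-infinite free word containing $uwv$ for some $w$.

If $|A|\ge3$, let $Y$ be generated by Thue's square-free fixed point of the primitive morphism $0\mapsto012$, $1\mapsto02$, $2\mapsto1$ [15]. This word contains $101$ but not $010$. Exchanging $0$ and $1$ therefore gives a different minimal subshift $Y'$.

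If $|A|=2$ and the exponent is at least $(7/3)^+$, let $Y$ be the Thue–Morse subshift. It is overlap-free and contains arbitrarily long squares. There is also an infinite binary $(7/3)^+$-free word whose squares have bounded length [5, 12]. By (F1) it yields a minimal subshift $Y'\ne Y$.

If $|A|=2$ and the exponent lies between $2^+$ and $7/3$, the assertion is known [13, Remark 41]. In all remaining cases $\Omega$ is empty. ∎

## 7. The Restivo–Salemi problems

Let $\alpha\ge2$ be rational.

**Problems 4 and 5.** These are the case $L=uA^*v$ of Corollary 2. Here there is also an explicit bound. Put $m=|u|+|v|$. We claim that *a shortest $m$-free word in $uA^*v$ is free.*

Otherwise write it as $xrz$, where $r$ is a minimal repetition of smallest period $p>m$. By Lemma 5, the shorter word $xr^\circ z$ is $m$-free. Since $|r^\circ|>m$, it still lies in $uA^*v$, a contradiction.

Both problems therefore reduce to finding a shortest accepting path in an automaton with $2^{O(m)}$ states, for fixed $A$ and $\alpha$.

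**One-sided extendability and Problem 2.** Assume $\Omega\ne\emptyset$. Let $Y$ be Thue's ternary subshift if $|A|\ge3$, and the Thue–Morse subshift if $|A|=2$. Use the family $\{Y\}$ with threshold $|u|+1$, and compute a marker $t$.

If $u$ is right-extendable, then $uA^*t$ contains a free word by Theorem 3(1). Conversely, given such a word, take its shortest prefix $y$ containing a marker. By Lemma 6(a), $y$ followed by a suitable suffix of the fixed point generating $Y$ is free. This decides right-extendability and constructs an infinite extension explicitly. Left-extendability is symmetric.

**Two-sided extendability for $|A|\ge3$.** Negative instances are recognized by exhaustive search and compactness. For positive instances, use the two ternary subshifts $Y,Y'$ of Section 6. They come from primitive morphisms, so their sets of finite words are decidable. Search for:

- an integer $\lambda$ such that $Y$ and $Y'$ share no word of length $\lambda$; and
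- a free word $y$ containing $u$ that satisfies the hypotheses of Lemma 6(b) with $X=Y$, $X'=Y'$ and both thresholds equal to $\lambda$.

By Lemma 6(b), such a pair proves that $u$ is two-sided extendable.

Conversely, let $u$ be two-sided extendable, and take the word given by Lemma 14. By Lemma 9(a) and its mirror image, the $Y'$-words not inside its maximal $Y'$-suffix have bounded length, and so do the $Y$-words not inside its maximal $Y$-prefix. Any large enough $\lambda$, together with a long enough central factor $y$, is then such a pair. So one of the two searches terminates.

Together with the solution of Problem 3 in [7], this settles all five problems for ternary square-free words.

## 8. What remains open

The proofs need $\alpha\ge2$ in Lemmas 4, 6, 9 and 13, so Shur's conjecture remains open for exponents below 2. The number $N$ in Theorem 1 comes from compactness, and the proof gives no explicit complexity bound for Corollary 2. We also do not decide whether a regular language contains *infinitely many* free words.
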